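\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem*{propositionA}{Proposition A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbO}{\mathbb{O}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbV}{\mathbb{V}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\mbc}{\mathbf{c}}
\newcommand{\mbD}{\mathbf{D}}
\newcommand{\mbg}{\mathbf{g}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mcV}{\mathcal{V}}
\newcommand{\sfP}{\mathsf{P}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\hook}{\,\lrcorner\,}

\begin{document}

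\title[The conformal isometry problem for $(2,3,5)$ distributions]{A Short Solution of the Conformal Isometry Problem for $(2,3,5)$ Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{17A75; 53C18; 53C25; 53C29; 58A30}

\begin{abstract}
Sagerschnig and Willse described, in terms of almost Einstein scales, all oriented $(2,3,5)$ distributions that induce a given conformal structure. Their proof rests on a computer-assisted classification of $\G_2$-structures. We give a short proof of their theorem, explicit formula included, in which that classification follows from a one-line octonion identity and the generation of the orthogonal group by reflections. The argument treats all signs of the Einstein constant at once. It also reveals one case, omitted from the original statement, in which the almost Einstein scale exists globally only up to sign. We show that this case occurs on a closed manifold.
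\end{abstract}

\maketitle

\section{Introduction}

A pseudo-Riemannian metric is \emph{Einstein} when its tracefree Ricci tensor vanishes. The search for such metrics within a conformal class goes back to Brinkmann~\cite{Brinkmann}. Bailey, Eastwood, and Gover~\cite{BEG} treated it as a linear problem. If $\mbg$ is the conformal metric and $\sigma$ is a nowhere zero density of weight $1$, then $\sigma^{-2}\mbg$ is Einstein exactly when $\sigma$ solves a certain linear equation. The solutions of that equation, with zeros allowed, are the \emph{almost Einstein scales}, and they correspond to the parallel sections $\bbS$ of the standard tractor bundle $\mcV$. A conformal structure with a nonzero solution is \emph{almost Einstein}.

A \emph{$(2,3,5)$ distribution} is a $2$-plane field $\mbD$ on a $5$-manifold $M$ for which $[\mbD,\mbD]$ has rank $3$ and $[\mbD,[\mbD,\mbD]]=TM$. Nurowski~\cite{Nurowski} attached to it a conformal structure $\mbc_{\mbD}$ of signature $(2,3)$, which is oriented if $\mbD$ is. An oriented $\mbD$ is encoded by a parallel $\G_2$-structure $\Phi$ on $\mcV$, or by the projecting part of $\Phi$, a conformal Killing $2$-form $\phi$~\cite{HS}. The \emph{conformal isometry problem} asks for all oriented $\mbD'$ with $\mbc_{\mbD'}=\mbc_{\mbD}$. Sagerschnig and Willse solved it in terms of almost Einstein scales \cite[Theorems~B and~C]{SW}. This article gives a simpler proof of their solution, and we keep their letters for the two theorems.

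The difficulty lies in finding all $\G_2$-structures with a given metric and orientation. Let $\bbO=\bbR\oplus\bbV$ be the split octonions, with norm $N(u)=\langle u,u\rangle$. Let $H$, $\Phi$, and $\Psi$ be the standard metric, $3$-form, and $4$-form on $\bbV$ (Section~\ref{ss:G2}). For $v\in\bbV$ and nonisotropic $u\in\bbO$, put
\begin{gather*}
 \Phi_I(v):=H(v,v)\Phi-v^\flat\wedge(v\hook\Phi),\qquad \Phi_J(v):=v\hook\Psi,\\
 \Phi_u(x,y,z):=\frac{\langle x(yu),zu\rangle}{N(u)}\qquad(x,y,z\in\bbV).
\end{gather*}

\begin{propositionA}
The map $\bbR u\mapsto\Phi_u$ is a bijection from the nonisotropic lines in $\bbO$ onto the $\G_2$-structures on $\bbV$ that have the same metric and orientation as $\Phi$. If $u=a+v$ with $a\in\bbR$ and $v\in\bbV$, then
\begin{equation}\label{eq:Phi-u}
 \Phi_u=\Phi-\frac{2}{N(u)}\big(\Phi_I(v)+a\,\Phi_J(v)\big).
\end{equation}
\end{propositionA}

To state the main theorem, choose any $g\in\mbc_{\mbD}$. Write $\sfP$ for its Schouten tensor and a comma for its covariant derivative, and define
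\begin{align}
 I_{ab}:={}&\tfrac15\sigma^2\big(\tfrac13\phi_{ab,c}{}^c+\tfrac23\phi_{c[a,b]}{}^c+\tfrac12\phi_{c[a,}{}^c{}_{b]}+4\sfP^c{}_{[a}\phi_{b]c}\big)-\sigma\sigma^{,c}\phi_{[ca,b]}\label{eq:I}\\
 &-\tfrac12\sigma\sigma_{,[a}\phi_{b]c,}{}^c-\tfrac15\sigma\sigma_{,c}{}^c\phi_{ab}+3\sigma^{,c}\sigma_{,[c}\phi_{ab]},\nonumber\\
 J_{ab}:={}&-\tfrac14\sigma\phi^{cd}{}_{,d}\,\phi_{[ab,c]}+\tfrac34\sigma^{,c}\phi_{[ab}\phi_{c]d,}{}^d.\label{eq:J}
\end{align}
Call an almost Einstein scale $\sigma$ \emph{normalized} if its tractor satisfies $\varepsilon:=-H(\bbS,\bbS)\in\{-1,0,1\}$. Multiplying by a constant always achieves this.

\begin{theoremB}
Let $(M,\mbD)$ be an oriented $(2,3,5)$ distribution with conformal Killing $2$-form~$\phi$.
\begin{enumerate}
\item Let $\sigma$ be a normalized almost Einstein scale of $\mbc_{\mbD}$, and let $(\bar A,B)\in\bbR^2$ lie on the conic
\begin{equation}\label{eq:conic}
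 -\varepsilon\bar A^2+2\bar A+B^2=0.
\end{equation}
Then
\begin{equation}\label{eq:family}
 \phi'=\phi+\bar A I+BJ
\end{equation}
is a generic conformal Killing $2$-form, and its oriented $(2,3,5)$ distribution $\mbD'$ satisfies $\mbc_{\mbD'}=\mbc_{\mbD}$ as oriented conformal structures.
\item Conversely, suppose an oriented $(2,3,5)$ distribution $\mbD'$ satisfies $\mbc_{\mbD'}=\mbc_{\mbD}$. Then its $2$-form is given by \eqref{eq:family}, for a normalized almost Einstein scale $\sigma$ and a solution $(\bar A,B)$ of \eqref{eq:conic}. Either
\begin{enumerate}
\item[(a)] $\sigma$ is defined on $M$, or
\item[(b)] $\varepsilon=\pm1$, $(\bar A,B)=(2\varepsilon,0)$, and $\sigma$ is defined on a connected double cover of $M$ and changes sign under the deck transformation.
\end{enumerate}
In particular, {\rm(a)} holds if $H^1(M;\bbZ_2)=0$, and so it always holds locally.
\end{enumerate}
\end{theoremB}

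In case (b), formula \eqref{eq:family} still makes sense on $M$, since $I$ is quadratic in $\sigma$.

\begin{theoremC}
Let $(M,\mbD)$ be an oriented $(2,3,5)$ distribution. A second oriented $(2,3,5)$ distribution induces $\mbc_{\mbD}$ iff $\mbc_{\mbD}$ is almost Einstein or $\mcV$ has a parallel nonisotropic line subbundle. If $H^1(M;\bbZ_2)=0$, this happens iff $\mbc_{\mbD}$ is almost Einstein. For a fixed $\sigma\neq0$, distinct solutions of \eqref{eq:conic} give distinct distributions.
\end{theoremC}

Case (b) and the corresponding line subbundle are absent from the statements in \cite{SW}. They cannot be dropped: Example~\ref{ex:quotient} gives two distributions on a closed manifold whose common conformal structure has no nonzero almost Einstein scale. Apart from this necessary correction, the theorems contain those of \cite{SW} in full. Almost Einstein structures defined only up to sign were considered by Gover and Leitner~\cite{GL}.

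The algebraic input in \cite{SW} is Proposition~4.1 of that article, which is verified by a computer-assisted frame computation that is not printed. The parameterization in Proposition~A is known. For the compact form of $\G_2$, formula \eqref{eq:Phi-u} is Bryant's \cite[Remark~4]{Bryant}; see Grigorian~\cite{Grigorian} for its octonionic meaning. For the split form, the parameterization can be obtained from the orbits and stabilizers of $\mathrm{Spin}(3,4)$ on nonisotropic spinors, as studied by Kath~\cite{Kath} and by Hammerl and Sagerschnig~\cite{HSspinor}. The product $(x(yu))u^{-1}$ behind $\Phi_u$ appears in the work of Knus, Parimala, and Sridharan on triality \cite[Remark~4.7]{KPS}. Alsaody and Gille~\cite{AG} developed this using torsors, and Sundelius~\cite{Sundelius} recently applied it to $\G_2$-structures. The use of half-turns to describe $\SO(7)$ octonionically is also classical \cite{CS,DM}.

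Our contribution is a direct argument. The identity in Lemma~\ref{lem:half-turn} is the elementary core of the spinorial approach, and we show that existence, uniqueness, and the formula all follow from it in a few lines. No spin groups, triality, Moufang identities, representation theory, or frames are needed, and there is no division into causal types. The conic \eqref{eq:conic} is simply the equation $N(B+\bar A\bbS)=-2\bar A$. From conformal geometry we quote only the tractor calculus of \cite{BEG} and the correspondence of \cite{HS} that defines $\Phi$ and $\phi$. We use no result of \cite{SW}, and we do not treat the curved orbit decompositions studied there.

All manifolds are connected.

\section{Preliminaries}

\subsection{The split octonions and $\G_2$}\label{ss:G2}

The following facts are standard; see \cite{SV}. The norm $N$ of $\bbO$ is multiplicative, and $\langle\cdot,\cdot\rangle$ restricts on $\bbV=1^\perp$ to a form $H$ of signature $(3,4)$. For $x,y\in\bbV$ one has $xy=-H(x,y)+x\times y$ with $x\times y\in\bbV$, and $\Phi(x,y,z):=H(x\times y,z)$ is alternating. For $x\in\bbV$ and $u,u'\in\bbO$,
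\begin{equation}\label{eq:basic}
 \langle xu,u'\rangle=-\langle u,xu'\rangle,\qquad x(xu)=-H(x,x)u.
\end{equation}
Consequently $\langle xu,xu'\rangle=H(x,x)\langle u,u'\rangle$, and for $x,y\in\bbV$,
\begin{gather}
 x(yu)+y(xu)=-2H(x,y)u,\label{eq:clifford}\\
 x\times(x\times y)=-H(x,x)y+H(x,y)x.\label{eq:cross}
\end{gather}
Define
\begin{equation}\label{eq:Psi}
 \Psi(x,y,z,t):=H(x\times y,z\times t)-H(x,z)H(y,t)+H(x,t)H(y,z).
\end{equation}
This is skew in $(x,y)$ and in $(z,t)$, and by \eqref{eq:cross} it vanishes when $x=z$. So $\Psi$ is alternating.

A \emph{$\G_2$-structure} on a $7$-dimensional vector space is a pullback of $\Phi$ by a linear isomorphism. The stabilizer of $\Phi$ in $\mathrm{GL}(\bbV)$ is $\G_2=\mathrm{Aut}(\bbO)\subset\SO(H)$. Hence, once $\bbV$ is oriented, every $\G_2$-structure determines by pullback a metric, an orientation, and an octonion product. We call it \emph{compatible} with that metric and orientation. The $\G_2$-structures on $\bbV$ compatible with the metric and orientation of $\Phi$ are therefore the forms $k^*\Phi$ with $k\in\SO(H)$.

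\subsection{Conformal tractor calculus}

We recall from \cite{BEG} the description of $\mcV$ for an oriented conformal $5$-manifold. A metric $g$ in the conformal class trivializes the density bundles and splits each tractor as $\sigma Y+\mu^aZ_a+\rho X$. The nonzero products under the tractor metric are $H(X,Y)=1$ and $H(Z_a,Z_b)=g_{ab}$, and the tractor connection is given by
\begin{equation}\label{eq:connection}
 \nabla_aX=Z_a,\qquad \nabla_aZ_b=-\sfP_{ab}X-g_{ab}Y,\qquad \nabla_aY=\sfP_a{}^bZ_b.
\end{equation}
The map $\bbS\mapsto\sigma=H(\bbS,X)$ is a bijection from parallel tractors to almost Einstein scales, with inverse
\begin{equation}\label{eq:S}
 \bbS=\sigma Y+\mu^aZ_a+\rho X,\qquad \mu_a=\sigma_{,a},\qquad \rho=-\tfrac15\big(\sigma_{,c}{}^c+\sfP^c{}_c\,\sigma\big).
\end{equation}
In particular, a nonzero almost Einstein scale is nonvanishing on a dense open set.

A tractor $3$-form $\Phi$ has components
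\[
 \phi_{ab}=\Phi(X,Z_a,Z_b),\quad \chi_{abc}=\Phi(Z_a,Z_b,Z_c),\quad \theta_a=\Phi(X,Y,Z_a),\quad \psi_{ab}=\Phi(Y,Z_a,Z_b).
\]
The first is its \emph{projecting part}, a weighted $2$-form that does not depend on $g$. If $\Phi$ is parallel, then differentiating these definitions with \eqref{eq:connection} gives
\begin{equation}\label{eq:derivatives}
\begin{gathered}
 \phi_{ab,c}=\chi_{cab}-g_{ca}\theta_b+g_{cb}\theta_a,\qquad \theta_{b,a}=-\psi_{ab}+\sfP_a{}^c\phi_{cb},\\
 \chi_{abc,d}=-3\sfP_{d[a}\phi_{bc]}-3g_{d[a}\psi_{bc]}.
\end{gathered}
\end{equation}
The first equation says that $\phi$ is a conformal Killing form. Its alternation and its trace are
\begin{equation}\label{eq:chi-theta}
 \chi_{cab}=\phi_{[ab,c]},\qquad \phi_{ac,}{}^c=4\theta_a.
\end{equation}

\subsection{$(2,3,5)$ conformal structures}

A $\G_2$-structure on $\mcV$ is \emph{compatible} if it induces the tractor metric and the tractor orientation. A conformal Killing $2$-form is \emph{generic} if it is the projecting part of a parallel compatible $\G_2$-structure.

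\begin{Theorem}[{\cite{Nurowski}, \cite[Theorem~A and its proof]{HS}}]\label{thm:HS}
Let $(M,\mbc)$ be an oriented conformal structure of signature $(2,3)$.
\begin{enumerate}
\item If $\Phi$ is a parallel compatible $\G_2$-structure on $\mcV$, then $\phi$ is locally decomposable and $\phi\wedge\theta\wedge\psi$ vanishes nowhere. The bivector $\phi^{ab}$ spans an oriented $(2,3,5)$ distribution $\mbD$, and $\mbc_{\mbD}=\mbc$.
\item Every oriented $(2,3,5)$ distribution $\mbD$ with $\mbc_{\mbD}=\mbc$ arises in this way from a canonically associated $\Phi$.
\end{enumerate}
\end{Theorem}

Such a $\Phi$ makes $\bbR\oplus\mcV$ a bundle of split octonion algebras with parallel product. The constructions $\Psi$, $\Phi_I$, $\Phi_J$, and $\Phi_u$ apply fiberwise, and they take parallel sections to parallel sections.

\section{The weighted $2$-forms $I$ and $J$}

The explicit formula in Theorem~B comes from the following calculation, whose outcome agrees with \cite[Section~3.4]{SW}.

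\begin{Lemma}\label{lem:IJ}
Let $\Phi$ be a parallel compatible $\G_2$-structure, and let $\bbS$ be the parallel tractor \eqref{eq:S}. The projecting parts of $\Phi_I(\bbS)$ and $\Phi_J(\bbS)$ are, respectively,
\begin{gather}
 -\sigma^2\psi_{ab}+\sigma\rho\phi_{ab}-\sigma\mu^c\chi_{cab}-2\sigma\mu_{[a}\theta_{b]}+3\mu^c\mu_{[c}\phi_{ab]},\label{eq:I-short}\\
 -\sigma\theta^c\chi_{cab}+3\mu^c\phi_{[ab}\theta_{c]}.\label{eq:J-short}
\end{gather}
These are the forms $I$ and $J$ of \eqref{eq:I} and \eqref{eq:J}.
\end{Lemma}

\begin{proof}
Put $\xi_b:=\Phi(X,\bbS,Z_b)=\sigma\theta_b+\mu^c\phi_{cb}$. By the definition of $\Phi_I$,
\[
 \Phi_I(\bbS)(X,Z_a,Z_b)=(2\sigma\rho+\mu^c\mu_c)\phi_{ab}-\sigma(\sigma\psi_{ab}+\mu^c\chi_{cab}+\rho\phi_{ab})-2\mu_{[a}\xi_{b]},
\]
which is \eqref{eq:I-short}. With $Q_{ab}:=\sfP^c{}_{[a}\phi_{b]c}$, equations \eqref{eq:derivatives} and \eqref{eq:chi-theta} give
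\begin{align*}
 \tfrac13\phi_{ab,c}{}^c+\tfrac23\phi_{c[a,b]}{}^c&=\chi_{cab,}{}^c=-\sfP^c{}_c\phi_{ab}-2Q_{ab}-3\psi_{ab},\\
 \tfrac12\phi_{c[a,}{}^c{}_{b]}&=-2\theta_{[a,b]}=-2Q_{ab}-2\psi_{ab}.
\end{align*}
So the parenthesis in \eqref{eq:I} equals $-\sfP^c{}_c\phi_{ab}-5\psi_{ab}$. Substituting \eqref{eq:S} and \eqref{eq:chi-theta} into \eqref{eq:I-short} now gives \eqref{eq:I}.

Next, $X\times\bbS=\xi^cZ_c-\mu^c\theta_cX$, so \eqref{eq:Psi} gives
\[
 \Psi(\bbS,X,Z_a,Z_b)=-\Phi(X\times\bbS,Z_a,Z_b)=-\sigma\theta^c\chi_{cab}+\mu^c\big(\theta_c\phi_{ab}-\phi_c{}^d\chi_{dab}\big).
\]
This identity holds for any tractor $\bbS$. Hence the last parenthesis is $\Psi(Z_c,X,Z_a,Z_b)$, and so it equals its own alternation. Since $\phi$ is decomposable, $\phi_{[ab}\phi_{c]d}=0$. Applying $\nabla^d$ and using \eqref{eq:derivatives} and \eqref{eq:chi-theta}, we get
\[
 0=\big(\phi_{[c}{}^d\chi_{ab]d}-2\phi_{[ab}\theta_{c]}\big)+4\phi_{[ab}\theta_{c]}.
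\]
That alternation is therefore $3\phi_{[ab}\theta_{c]}$. This proves \eqref{eq:J-short}, which \eqref{eq:chi-theta} converts into \eqref{eq:J}.
\end{proof}

\section{The conformal isometry problem}

\subsection{The space of compatible $\G_2$-structures}

For nonisotropic $w\in\bbV$, the \emph{half-turn} about $w$ is
\[
 h_w(x):=-x+\frac{2H(x,w)}{H(w,w)}\,w.
\]
It is the negative of a reflection, so it lies in $\SO(H)$ because $\dim\bbV$ is odd.

\begin{Lemma}\label{lem:half-turn}
If $w\in\bbV$ and $u\in\bbO$ are nonisotropic, then $\Phi_{wu}=h_w^*\Phi_u$.
\end{Lemma}

\begin{proof}
For $x\in\bbV$ and any $u'\in\bbO$, equations \eqref{eq:clifford} and \eqref{eq:basic} give
\[
 x(wu')=-w(xu')-2H(x,w)u'=w\big(h_w(x)u'\big).
\]
Use this to move $w$ to the front of both arguments of $\langle x(y(wu)),z(wu)\rangle$. The resulting factor $H(w,w)$ cancels against $N(wu)=H(w,w)N(u)$.
\end{proof}

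Since $\Phi_1=\Phi$, taking $u=1$ gives, for nonisotropic $w\in\bbV$,
\begin{equation}\label{eq:imaginary}
 \Phi_w=h_w^*\Phi=-\Phi+\frac{2\,w^\flat\wedge(w\hook\Phi)}{H(w,w)}.
\end{equation}

\begin{proof}[Proof of Proposition A]
Evidently $\Phi_u$ depends only on the line $\bbR u$.

\emph{Every compatible structure is some $\Phi_u$.} By the Cartan--Dieudonn\'e theorem \cite[Section~I.7]{Lam}, each $k\in\SO(H)$ is a product of reflections in nonisotropic vectors. Their number is even, so $k$ is also a product of half-turns. Applying Lemma~\ref{lem:half-turn} repeatedly to $\Phi=\Phi_1$ gives $k^*\Phi=\Phi_u$ for some $u$.

\emph{Every $\Phi_u$ is compatible.} Let $u=a+v$ and $u'=a'+v'$ be nonisotropic. The space $\{v,v'\}^\perp\subset\bbV$ has dimension at least $5$, so it contains a nonisotropic vector $w$. Then $p:=wu$ and $q:=wu'$ are nonisotropic elements of $\bbV$. By the lemma, $h_w^*\Phi_u=\Phi_p=h_p^*\Phi$. Thus $\Phi_u=h_w^*h_p^*\Phi$ is a compatible $\G_2$-structure.

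\emph{The line is unique.} In the same notation, suppose $\Phi_u=\Phi_{u'}$, so that $\Phi_p=\Phi_q$. If $p$ and $q$ were independent, we could choose $n\in\bbV$ with $H(n,q)=0\neq H(n,p)$. Evaluating \eqref{eq:imaginary} for $p$ and for $q$ on $(n,y,z)$, with $y,z\in U:=\{p,q\}^\perp$, would give $\Phi(p,y,z)=0$. Then $p\times\cdot$ would map the $5$-dimensional space $U$ into the plane $U^\perp$. This is impossible, since by \eqref{eq:cross} that map is injective on $p^\perp$. So $q\in\bbR p$, and $u'\in\bbR u$.

\emph{The formula.} Both sides of \eqref{eq:Phi-u} are now known to be $3$-forms, so it suffices to compare them on mutually orthogonal $x,y,z$. Expand
\[
 \langle x(yu),zu\rangle=a^2\Phi(x,y,z)+a\big(\langle xy,zv\rangle-\langle xz,yv\rangle\big)+\langle x(yv),zv\rangle.
\]
By \eqref{eq:Psi}, the coefficient of $a$ is $\Psi(x,y,z,v)-\Psi(x,z,y,v)=-2\Phi_J(v)(x,y,z)$. By \eqref{eq:imaginary}, the last term is the value of $H(v,v)\Phi-2\Phi_I(v)$ when $v$ is nonisotropic, and hence by continuity for all $v$. Dividing by $N(u)=a^2+H(v,v)$ gives \eqref{eq:Phi-u}.
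\end{proof}

\subsection{Conformally isometric $(2,3,5)$ distributions}

\begin{proof}[Proof of Theorem B]
Let $\Phi$ be the parallel $\G_2$-structure associated to $\mbD$.

(1) If $\bar A=0$, then $B=0$ and $\phi'=\phi$. Otherwise $u:=B+\bar A\bbS$ is a parallel section of $\bbR\oplus\mcV$ with $N(u)=B^2-\varepsilon\bar A^2=-2\bar A\neq0$. By Proposition~A,
\begin{equation}\label{eq:tractor-family}
 \Phi':=\Phi_u=\Phi+\bar A\,\Phi_I(\bbS)+B\,\Phi_J(\bbS)
\end{equation}
is a parallel compatible $\G_2$-structure. Its projecting part is \eqref{eq:family} by Lemma~\ref{lem:IJ}, and Theorem~\ref{thm:HS} gives the claim.

(2) Let $\Phi'$ be the parallel compatible $\G_2$-structure associated to $\mbD'$. If $\Phi'=\Phi$, take $\sigma=0$ and $\bar A=B=0$. Otherwise, fix $m\in M$ and use Proposition~A to write $\Phi'_m=\Phi_u$ with $u=a+v$ and $v\neq0$.

Parallel transport around a loop at $m$ preserves $\Phi$, $\Phi'$, and $N$. By the uniqueness in Proposition~A, it takes $u$ to $\pm u$. By continuity the sign depends only on the homotopy class of the loop, so it defines a homomorphism $\pi_1(M,m)\to\{\pm1\}$. If this homomorphism is trivial, then $u$ extends to a parallel section over $M$. If not, then $a=0$, because parallel transport fixes $a$. In that case $u$ extends to a parallel section over the corresponding double cover, and it changes sign under the deck transformation. In both cases $\Phi'=\Phi_u$ everywhere, since both sides are parallel.

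Write $v=t\bbS$ with $t\in\bbR$ and $\varepsilon=-H(\bbS,\bbS)\in\{-1,0,1\}$. Then \eqref{eq:Phi-u} takes the form \eqref{eq:tractor-family}, with
\[
 \bar A=\frac{-2t^2}{a^2-\varepsilon t^2}\neq0,\qquad B=\frac{-2at}{a^2-\varepsilon t^2}.
\]
These numbers satisfy $B^2-\varepsilon\bar A^2=-2\bar A$. If $a=0$, then $\varepsilon\neq0$ and $(\bar A,B)=(2\varepsilon,0)$. Lemma~\ref{lem:IJ} now gives \eqref{eq:family}.
\end{proof}

For Theorem~C we also need different $3$-forms to give different distributions.

\begin{Proposition}\label{prop:distinct}
The distributions of two distinct parallel compatible $\G_2$-structures $\Phi$ and $\Phi'$ intersect trivially over a dense open set.
\end{Proposition}

\begin{proof}
The proof of Theorem~B(2) applies to any such pair. It shows that locally $\phi'=\phi+\bar AI+BJ$ with $\bar A\neq0$ and $\sigma\not\equiv0$. On the dense open set where $\sigma\neq0$, use the metric $\sigma^{-2}\mbg$, changing the signs of $\sigma$ and $B$ where necessary so that $\sigma=1$. Then $\mu=0$, and Lemma~\ref{lem:IJ} gives $I=\rho\phi-\psi$ and $J=-\theta\hook\chi$.

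The exterior derivative of $\phi\wedge\phi=0$ gives $\phi\wedge\chi=0$. Also $\theta^aZ_a=X\times Y$, so \eqref{eq:cross} gives
\[
 \theta^a\phi_{ab}=H\big(X\times(X\times Y),Z_b\big)=H(X,Z_b)=0.
\]
Contracting $\phi\wedge\chi=0$ with $\theta$ therefore yields $\phi\wedge J=0$. Hence $\phi\wedge\phi'=-\bar A\,\phi\wedge\psi$, which is nonzero by Theorem~\ref{thm:HS}. So the two planes meet only in $0$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Suppose $\mbD'\neq\mbD$ induces $\mbc_{\mbD}$. Theorem~B(2) gives a nonzero almost Einstein scale in case (a), and the parallel nonisotropic line subbundle $\bbR\bbS$ in case (b).

Conversely, a nonzero almost Einstein scale gives the $\G_2$-structures \eqref{eq:tractor-family}. Distinct solutions of \eqref{eq:conic} with $\bar A\neq0$ are not proportional. So the lines $\bbR(B+\bar A\bbS)$ differ from one another and from $\bbR1$. By Propositions~A and~\ref{prop:distinct}, the resulting distributions differ from one another and from $\mbD$. In the same way, a parallel nonisotropic line subbundle of $\mcV$ gives a parallel compatible $\G_2$-structure other than $\Phi$, and so a second distribution.

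Finally, if $H^1(M;\bbZ_2)=0$, such a subbundle has a global section of norm $\pm1$. That section is parallel, so $\mbc_{\mbD}$ is almost Einstein.
\end{proof}

\section{An example}

We show that case (b) of Theorem~B is needed.

\begin{Example}[a quotient of the flat model]\label{ex:quotient}
Write $\bbO=\bbH\oplus\bbH\ell$, where $\bbH$ denotes the quaternions, with
\[
 (r+s\ell)(r'+s'\ell)=(rr'+\bar s's)+(s'r+s\bar r')\ell,\qquad N(r+s\ell)=|r|^2-|s|^2.
\]
The flat conformal model $\mcM$ is the space of isotropic rays in $\bbV$. We identify it with
\[
 \{r+s\ell: r\in\operatorname{Im}\bbH,\ |r|=|s|=1\}\cong S^2\times S^3.
\]
Its tractor bundle is $\mcM\times\bbV$ with the trivial connection.

The quaternion group $\Gamma=\{\pm1,\pm i,\pm j,\pm k\}$ acts on $\bbO$ by the automorphisms
\[
 \gamma\cdot(r+s\ell)=\gamma r\bar\gamma+(s\bar\gamma)\ell.
\]
It acts freely on $S^3$, and hence on $\mcM$. So $M:=\mcM/\Gamma$ is a closed oriented conformal manifold, and its parallel tractors and parallel tractor $3$-forms are the $\Gamma$-invariant elements of $\bbV$ and $\Lambda^3\bbV^*$.

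The group $\Gamma$ preserves $\Phi$ and the line $\bbR i$, so it also preserves $\Phi_i\neq\Phi$. By Theorem~\ref{thm:HS} and Proposition~\ref{prop:distinct}, these two forms define distinct oriented $(2,3,5)$ distributions on $M$ with the same oriented conformal structure.

However, $\Gamma$ fixes no nonzero vector of $\bbV$. Invariance under $-1$ forces $s=0$, and an imaginary quaternion $r$ that commutes with $i$ and $j$ is zero. Thus $M$ has no nonzero almost Einstein scale. The scale relating the two distributions corresponds to $\bbS=i$, and it exists on the double cover $\mcM/\{\pm1,\pm i\}$.
\end{Example}

\begin{thebibliography}{99}

\bibitem{AG} Alsaody S., Gille P., Isotopes of octonion algebras, $\G_2$-torsors and triality, \emph{Adv. Math.} \textbf{343} (2019), 864--909, arXiv:1704.05229.

\bibitem{BEG} Bailey T.N., Eastwood M.G., Gover A.R., Thomas's structure bundle for conformal, projective and related structures, \emph{Rocky Mountain J. Math.} \textbf{24} (1994), 1191--1217.

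\bibitem{Brinkmann} Brinkmann H.W., Einstein spaces which are mapped conformally on each other, \emph{Math. Ann.} \textbf{94} (1925), 119--145.

\bibitem{Bryant} Bryant R.L., Some remarks on $\G_2$-structures, in Proceedings of G\"okova Geometry-Topology Conference 2005, 75--109, arXiv:math/0305124.

\bibitem{CS} Conway J.H., Smith D.A., On quaternions and octonions, A~K~Peters, 2003.

\bibitem{DM} Dray T., Manogue C.A., The geometry of the octonions, World Scientific, 2015.

\bibitem{GL} Gover A.R., Leitner F., A class of compact Poincar\'e--Einstein manifolds: properties and construction, arXiv:0808.2097.

\bibitem{Grigorian} Grigorian S., $\G_2$-structures and octonion bundles, \emph{Adv. Math.} \textbf{308} (2017), 142--207, arXiv:1510.04226.

\bibitem{HS} Hammerl M., Sagerschnig K., Conformal structures associated to generic rank 2 distributions on 5-manifolds -- characterization and Killing-field decomposition, \emph{SIGMA} \textbf{5} (2009), 081, arXiv:0908.0483.

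\bibitem{HSspinor} Hammerl M., Sagerschnig K., The twistor spinors of generic 2- and 3-distributions, \emph{Ann. Global Anal. Geom.} \textbf{39} (2011), 403--425, arXiv:1004.3632.

\bibitem{Kath} Kath I., $\G^*_{2(2)}$-structures on pseudo-Riemannian manifolds, \emph{J. Geom. Phys.} \textbf{27} (1998), 155--177.

\bibitem{KPS} Knus M.-A., Parimala R., Sridharan R., On compositions and triality, \emph{J. Reine Angew. Math.} \textbf{457} (1994), 45--70.

\bibitem{Lam} Lam T.Y., Introduction to quadratic forms over fields, Amer. Math. Soc., 2005.

\bibitem{Nurowski} Nurowski P., Differential equations and conformal structures, \emph{J. Geom. Phys.} \textbf{55} (2005), 19--49.

\bibitem{SW} Sagerschnig K., Willse T., The geometry of almost Einstein $(2,3,5)$ distributions, \emph{SIGMA} \textbf{13} (2017), 004, arXiv:1606.01069.

\bibitem{SV} Springer T.A., Veldkamp F.D., Octonions, Jordan algebras and exceptional groups, Springer, 2000.

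\bibitem{Sundelius} Sundelius I., $\G_2$-structures as octonion algebras, arXiv:2604.15966.

\end{thebibliography}

\end{document}
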